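\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Short proofs on ordinal ranks of Baire class functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung, Ng and Tang proved that the ranks $\beta_\xi^*$ and $\gamma_\xi^*$ on the Baire class $\xi$ functions are essentially equivalent and are not essentially multiplicative. They also described the multipliers of the small Baire classes. We give short proofs of all three results. The first proof uses an explicit approximating sequence and yields more: $\beta_\xi^*=\gamma_\xi^*$ on every Polish space.
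\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,\tau)$ is a nonempty Polish space with a compatible metric $d$. Write $\B_0(X)$ for the continuous real functions on $X$. For $1\le\xi<\omega_1$, the \emph{Baire class} $\B_\xi(X)$ consists of the pointwise limits of sequences drawn from the earlier classes. Kechris and Louveau \cite{KL} studied the oscillation rank $\beta$ and the convergence rank $\gamma$ on $\B_1(X)$ for compact $X$. In that setting $\beta=\gamma$, by \cite{KL} for bounded functions and by Leung and Tang \cite[Theorem 5.5]{LT} in general. Elekes, Kiss and Vidny\'anszky \cite{EKV} carried the theory over to Polish spaces and defined ranks $\beta^*_\xi$ and $\gamma^*_\xi$ on $\B_\xi(X)$. The main result of Leung, Ng and Tang \cite{LNT} settles two of their questions: these ranks are essentially equivalent, and they are not essentially multiplicative. The same paper determines the multipliers of the classes $\{f:\beta(f)\le\omega^\kappa\}$.

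Our purpose is to simplify the proofs of these three theorems. In \cite{LNT}, essential equivalence is obtained by approximating $f$ uniformly, building a sequence for each approximant, and then applying a theorem of \cite{EKV} on uniform limits. In Section 2 we write down one sequence that works at all scales at once. This gives $\beta=\gamma$ without compactness, which is left open in \cite{LNT} as part of \cite[Question 8.1]{EKV}. In Section 3, a diagonal argument replaces both the unboundedness theorem of \cite{EKV} and the study of the range of $\beta_\xi^*$ in \cite{LNT}. In Section 4, the multiplier theorem is derived from one lemma for upper bounds and one for lower bounds. The three proofs use only textbook facts, and no result of \cite{LNT}.

We begin with the definitions. Let $f,f_n:X\to\R$, $\ep>0$ and $A\subseteq X$.
\begin{itemize}
\item $D(f,\ep,A)$ is the set of $x\in A$ such that every neighborhood of $x$ contains points $y,z\in A$ with $|f(y)-f(z)|\ge\ep$.
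\item $D((f_n),\ep,A)$ is the set of $x\in A$ such that, for every $N$, every neighborhood of $x$ contains a point $y\in A$ with $|f_m(y)-f_n(y)|\ge\ep$ for some $m,n\ge N$.
\end{itemize}
Both sets are relatively closed in $A$ and increase with $A$. These and all later derivations are iterated transfinitely, starting from $D^0(A)=A$ and taking intersections at limit ordinals. Let $\beta(f,\ep,A)$ be the least countable $\rho$ with $D^\rho(f,\ep,A)=\emptyset$, or $\omega_1$ if there is none. Put
\[
\beta(f,A)=\sup_{\ep>0}\beta(f,\ep,A),\qquad \beta(f)=\beta(f,X).
\]
Define $\gamma((f_n))$ in the same way from the second derivation. For $f\in\B_1(X)$, let $\gamma(f)$ be the least value of $\gamma((f_n))$ over the sequences of continuous functions with pointwise limit $f$. Baire's characterization theorem \cite[24.15]{K} amounts to the statement that $f\in\B_1(X)$ if and only if $\beta(f)<\omega_1$.

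Fix $1\le\xi<\omega_1$, and let $\Sigma^0_\xi$ and $\Delta^0_\xi$ denote the additive and ambiguous Borel classes of $\tau$. Call a Polish topology $\sigma$ on $X$ \emph{admissible} if $\tau\subseteq\sigma\subseteq\Sigma^0_\xi$. A subscript $\sigma$ indicates that a notion is computed in $\sigma$. For $f\in\B_\xi(X)$, one defines
\[
\beta^*_\xi(f)=\min_\sigma\beta_\sigma(f),\qquad \gamma^*_\xi(f)=\min_\sigma\gamma_\sigma(f),
\]
where $\sigma$ ranges over the admissible topologies with $f\in\B_1(X,\sigma)$. (Such topologies exist \cite[5.2]{EKV}.) Two ranks are \emph{essentially equivalent} if, for each $\zeta<\omega_1$, they are at most $\omega^\zeta$ on the same functions. A rank is \emph{essentially multiplicative} if, for $1\le\zeta<\omega_1$, the functions of rank at most $\omega^\zeta$ are closed under products.

\section{$\beta^*_\xi$ and $\gamma^*_\xi$ are equal}

This section strengthens \cite[Theorem 2.5 and Corollary 2.6]{LNT}. One inequality is known \cite[Theorem 3.24]{EKV}, and we repeat the short argument.

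\begin{prop}\label{easy}
Every $f\in\B_1(X)$ satisfies $\beta(f)\le\gamma(f)$.
\end{prop}

\begin{proof}
Let $f_n\to f$ pointwise, with each $f_n$ continuous. If $x\in A\setminus D((f_n),\ep,A)$, there are $N$ and a neighborhood $U$ of $x$ with $|f-f_N|\le\ep$ on $U\cap A$. Shrink $U$ so that any two values of $f_N$ on it differ by less than $\ep$. Then $U$ shows that $x\notin D(f,3\ep,A)$. By induction, $D^\rho(f,3\ep,X)\subseteq D^\rho((f_n),\ep,X)$ for all $\rho$.
\end{proof}

The converse rests on the next lemma. Averaging the values of a function against a partition of unity is a classical device, used in Dugundji's extension theorem \cite{D} and, for ranks, in \cite[Lemma 3.1]{LT}. Here the partition is adapted to several overlapping closed sets at once.

\begin{lem}\label{convex}
Let $f:X\to\R$ be any function and let $P_1,\dots,P_n$ be nonempty closed sets. There is a continuous $g:X\to\R$ such that $g(P_i)\subseteq\conv f(P_i)$ for every $i$.
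\end{lem}

\begin{proof}
Let $S$ range over the subsets of $\{1,\dots,n\}$ for which $\bigcap_{i\in S}P_i\neq\emptyset$, and pick a point $x_S$ in each such intersection. Set
\[
w_S(x)=\prod_{i\notin S}d(x,P_i),\qquad
g(x)=\frac{\sum_S w_S(x)f(x_S)}{\sum_S w_S(x)}.
\]
(An empty intersection is $X$ and an empty product is $1$.) The denominator is positive, because $w_S(x)>0$ for $S=\{i:x\in P_i\}$. So $g$ is continuous. If $x\in P_i$ and $w_S(x)>0$, then $i\in S$, and hence $x_S\in P_i$. Thus $g(x)\in\conv f(P_i)$.
\end{proof}

\begin{thm}\label{equal}
Every $f\in\B_1(X)$ satisfies $\beta(f)=\gamma(f)$.
\end{thm}

\begin{proof}
Fix a countable base of $X$. List as $P_1,P_2,\dots$, with repetitions allowed, all nonempty sets of the form
\[
\overline V\cap D^\rho(f,1/k,X),\qquad V\text{ basic},\quad k\in\N,\quad \rho<\beta(f).
\]
Let $f_n$ be the function that Lemma \ref{convex} gives for $P_1,\dots,P_n$.

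Let $\ep=1/k$ and $F_\rho=D^\rho(f,\ep,X)$. Each $x\in X$ lies in $F_\rho\setminus F_{\rho+1}$ for some $\rho<\beta(f)$. So $x$ has a basic neighborhood $V$ such that any two values of $f$ on $\overline V\cap F_\rho$ differ by less than $\ep$. This set is some $P_i$, and any two points of $\conv f(P_i)$ also differ by less than $\ep$. Hence
\[
|f_n(y)-f(y)|<\ep\quad\text{and}\quad|f_m(y)-f_n(y)|<\ep
\qquad(y\in P_i,\ m,n\ge i).
\]
As $x$ and $k$ are arbitrary, the first inequality shows that $f_n\to f$ pointwise. The second shows that $x\notin D((f_n),\ep,F_\rho)$. Thus $D((f_n),\ep,F_\rho)\subseteq F_{\rho+1}$ for all $\rho$, and by induction $D^\rho((f_n),\ep,X)\subseteq F_\rho$. Therefore $\gamma(f)\le\beta(f)$, and Proposition \ref{easy} gives equality.
\end{proof}

\begin{cor}\label{equalxi}
For $1\le\xi<\omega_1$, we have $\beta^*_\xi=\gamma^*_\xi$ on $\B_\xi(X)$. In particular, these ranks are essentially equivalent.
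\end{cor}

\begin{proof}
Apply Theorem \ref{equal} in each topology over which the minima are taken.
\end{proof}

\section{Essential multiplicativity fails for $\beta^*_\xi$}

All the upper bounds in the rest of the paper come from one lemma. Its proof is an induction of a familiar kind; compare \cite[Section 2]{LT}. First note that derived sets are local: for open $U$, induction on $\rho$ gives
\begin{equation}\label{local}
U\cap D^\rho(f,\ep,A)=D^\rho(f,\ep,U\cap A).
\end{equation}
A map $r:A\to\omega_1$ is \emph{upper semicontinuous} (usc) if, for each $x\in A$, we have $r(y)\le r(x)$ for all $y\in A$ near $x$.

\begin{lem}\label{layer}
Let $r:A\to\omega_1$ be usc and let $1\le\mu<\omega_1$. Suppose that each $x\in A$ has an open neighborhood $U$ with $\beta(f,\ep,U\cap\{r=r(x)\})\le\mu$. Then
\[
D^{\mu\cdot\rho}(f,\ep,A)\subseteq\{r\ge\rho\}\qquad(\rho<\omega_1).
\]
In particular, if $r<\nu$ on $A$, then $\beta(f,\ep,A)\le\mu\cdot\nu$.
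\end{lem}

\begin{proof}
Induct on $\rho$; the zero and limit cases are immediate. If the inclusion holds for $\rho$, then $D^{\mu\cdot(\rho+1)}(f,\ep,A)\subseteq D^\mu(f,\ep,\{r\ge\rho\})$. Let $r(x)=\rho$, and shrink the given $U$ so that $r\le\rho$ on $U\cap A$. By \eqref{local},
\[
U\cap D^\mu(f,\ep,\{r\ge\rho\})=D^\mu(f,\ep,U\cap\{r=\rho\})=\emptyset.
\]
So $x\notin D^{\mu\cdot(\rho+1)}(f,\ep,A)$, as required.
\end{proof}

Until the end of this section, $X$ is uncountable, $1\le\xi<\omega_1$, and $\lambda$ is a countable limit ordinal. We use three classical facts.
\begin{enumerate}
\item[(i)] There is a $\Sigma^0_\xi$ set $W\subseteq2^\N\times X$ such that every $\Sigma^0_\xi$ subset of $X$ is a section $W_a=\{x:(a,x)\in W\}$ \cite[22.3]{K}.
\item[(ii)] Any countably many $\Delta^0_\xi$ sets are clopen in some admissible topology \cite[22.18]{K}. For $\xi\ge2$, each $\Sigma^0_\xi$ set is a countable union of $\Delta^0_\xi$ sets. So any countably many $\Sigma^0_\xi$ sets are open in some admissible topology; for $\xi=1$ this is trivial.
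\item[(iii)] A real function is in $\B_\xi(X)$ if and only if preimages of open sets are in $\Sigma^0_{\xi+1}$ \cite[24.3, 24.10]{K}. So $\B_1(X,\sigma)\subseteq\B_\xi(X)$ for admissible $\sigma$.
\end{enumerate}

Every ordinal is uniquely of the form $2\rho+i$ with $i\in\{0,1\}$, and we call $i$ its \emph{parity}. The next proof adapts the classical diagonal argument showing that the difference hierarchy does not collapse. The passage from derived sets to transfinite differences goes back to Hausdorff; see \cite[Section 22.E]{K} and \cite[Section 3.1]{EKV}.

\begin{prop}\label{diag}
There is a map $r:X\to[0,\lambda]$ such that $\{r<\eta\}\in\Sigma^0_\xi$ for all $\eta\le\lambda$, and such that the parity $p:X\to\{0,1\}$ of $r$ satisfies $\beta_\sigma(p)>\lambda$ for every admissible $\sigma$.
\end{prop}

\begin{proof}
The product $C=(2^\N)^\lambda$ is a Cantor set, so we may regard it as a closed subset of $X$. For $\eta<\lambda$, the set
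\[
A_\eta=\{c\in C:(c_\eta,c)\in W\}\cup(X\setminus C)
\]
is in $\Sigma^0_\xi$. Let $r(x)$ be the least $\eta$ with $x\in A_\eta$, or $\lambda$ if there is none. Then $\{r<\eta\}=\bigcup_{\eta'<\eta}A_{\eta'}\in\Sigma^0_\xi$.

Suppose that $\sigma$ is admissible and $\beta_\sigma(p)\le\lambda$. Put $F_\rho=D^\rho_\sigma(p,1,X)$. For $\rho<\lambda$ and $i\in\{0,1\}$, let $H_{2\rho+i}$ be the $\sigma$-closure of $F_\rho\cap\{p=i\}$. Then
\[
F_{\rho+1}=H_{2\rho}\cap H_{2\rho+1}.
\]
The indices $2\rho+i$ run through the ordinals below $\lambda$. By (i), choose $c\in C$ with $W_{c_\eta}=X\setminus H_\eta$ for all $\eta<\lambda$. Thus $c\in A_\eta$ if and only if $c\notin H_\eta$.

Take $\rho<\lambda$ with $c\in F_\rho\setminus F_{\rho+1}$. Then $c\in H_\eta$ for all $\eta<2\rho$ and for $\eta=2\rho+p(c)$. Since $c\notin F_{\rho+1}$, we have $c\notin H_{2\rho+(1-p(c))}$. Hence $r(c)=2\rho+(1-p(c))$, which gives the contradiction $p(c)=1-p(c)$.
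\end{proof}

It remains to factor $p$. As in \cite[Proposition 3.2]{LNT}, we damp it on the high levels and let the other factor undo the damping. The case $\xi\ge2$, $\lambda=\omega^\zeta$ of the next theorem gives \cite[Theorem 3.7]{LNT}.

\begin{thm}\label{product}
Let $X$ be an uncountable Polish space, $1\le\xi<\omega_1$, and $\lambda$ a countable limit ordinal. There are $f,g\in\B_\xi(X)$ with
\[
\beta^*_\xi(f)\le\lambda,\qquad\beta^*_\xi(g)\le2,\qquad\beta^*_\xi(fg)>\lambda.
\]
Hence neither $\beta^*_\xi$ nor $\gamma^*_\xi$ is essentially multiplicative.
\end{thm}

\begin{proof}
Take $r$ and $p$ from Proposition \ref{diag}. By (ii), $r$ is usc in some admissible topology $\sigma$. Let $d_\sigma\le1$ be a metric for $\sigma$, with $d_\sigma(x,\emptyset)=1$, and let $\lambda_n$ increase strictly to $\lambda$. The function
\[
u(x)=\sum_{n=1}^\infty2^{-n}d_\sigma(x,\{r\ge\lambda_n\})
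\]
is $\sigma$-continuous, vanishes exactly on $\{r=\lambda\}$, and is at most $2^{-n}$ on $\{r\ge\lambda_n\}$. Put $f=up$. Put $g=1/u$ on $\{u>0\}$ and $g=0$ elsewhere. Since $p=0$ on $\{r=\lambda\}$, we have $fg=p$.

The set $D_\sigma(g,\ep,X)$ lies in $\{u=0\}$, where $g$ is constant. So $\beta_\sigma(g)\le2$. The function $f$ is $\sigma$-continuous on each level set of $r$. By Lemma \ref{layer} with $\mu=1$, the set $D_\sigma^{\lambda_n}(f,\ep,X)$ lies in $\{r\ge\lambda_n\}$, where $0\le f\le2^{-n}$. If $2^{-n}<\ep$, the next derived set is empty. So $\beta_\sigma(f)\le\lambda$. Now apply (iii), Proposition \ref{diag} and Corollary \ref{equalxi}.
\end{proof}

\section{Multipliers of the small Baire classes}

Let $X$ again be any Polish space, and fix $h:X\to\R$ and $1\le\kappa<\omega_1$. We write $h\in\mathcal M(\kappa,\kappa)$ if $\beta(g)\le\omega^\kappa$ implies $\beta(gh)\le\omega^\kappa$ for every $g$. (Taking $g=1$ shows that such an $h$ is of Baire class $1$.) Let $\xi$ now be the largest ordinal with $\omega^\xi\le\kappa$, and write $\kappa=\omega^\xi+\alpha$. Then $\alpha<\kappa$. Put
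\[
\theta=\omega^{\omega^\xi},\qquad\lambda=\omega^\kappa=\theta\cdot\omega^\alpha.
\]
Let $A'$ denote the set of accumulation points of $A$. For closed $P$ and $M>0$, set
\[
h_M(P)=(P\cap\{|h|>M\})',\qquad
\Omega(P)=\bigcap_{\mu<\theta}\Big[\bigcup_{\eta>0}D^\mu(h,\eta,P)\Big]'.
\]
These are the derivations $h_M$ and $\Omega_{h,\xi}$ of \cite{LNT}, the latter in the form given there just before Proposition 4.16. We shall show that $h\in\mathcal M(\kappa,\kappa)$ if and only if
\begin{equation}\label{cond}
\bigcap_{M>0}h_M^{\lambda}(X)=\emptyset\quad\text{and}\quad\Omega^{\omega^\alpha}(X)=\emptyset.
\end{equation}

Recall that the ordinals below $\theta$ are closed under multiplication. Recall also that the natural (Hessenberg) sum $\oplus$ is strictly increasing in each variable, and that the ordinals below any $\omega^\zeta$ are closed under it. Hence, if $a$ and $b$ are usc, so is $a\oplus b$, and for $y$ near $x$,
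\begin{equation}\label{natural}
(a\oplus b)(y)=(a\oplus b)(x)\quad\Longrightarrow\quad a(y)=a(x)\text{ and }b(y)=b(x).
\end{equation}
This observation takes the place of the calculus of regular derivations, which \cite{LNT} develops from \cite[Lemma 5]{KL}.

\begin{prop}\label{suff}
If \eqref{cond} holds, then $h\in\mathcal M(\kappa,\kappa)$.
\end{prop}

\begin{proof}
Let $\beta(g)\le\lambda$ and $\ep,M>0$. Put $Y=X\setminus h_M^\lambda(X)$. As $M$ varies, these open sets cover $X$. By \eqref{local}, it suffices to show that $\beta(gh,3\ep,Y)\le\lambda$.

For $x\in Y$, let $a(x)$, $b(x)$ and $c(x)$ be the largest $\rho$ such that $x$ belongs to $h_M^\rho(X)$, $D^\rho(g,\ep/M,X)$ and $\Omega^\rho(X)$, respectively. These maps are usc, with $a,b<\lambda$ and $c<\omega^\alpha$. Define $r,q,s,t$ on $Y$ by
\[
r=a\oplus b=\theta\cdot q+s\quad(s<\theta),\qquad t=q\oplus c.
\]
Then $r$, $q$ and $t$ are usc, $r<\lambda$, and $q,t<\omega^\alpha$.

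Let $x\in Y$, and let $y\ne x$ be near $x$ with $r(y)=r(x)$. By \eqref{natural}, $a(y)=a(x)$ and $b(y)=b(x)$. For $y$ near enough, the first equality gives $|h(y)|\le M$ and the second gives $|g(y)-g(x)|<\ep/M$. So $x$ has an open neighborhood $U_x$ such that
\[
|gh-g(x)h|<\ep\quad\text{on }U_x\cap\{r=r(x)\}.
\]
If $gh$ differs by at least $3\ep$ at two points of this set, then $h$ differs there by at least $\ep/(1+|g(x)|)$. Hence
\begin{equation}\label{freeze}
\beta(gh,3\ep,E)\le\beta(h,E)\quad\text{whenever }E\subseteq U_x\cap\{r=r(x)\}.
\end{equation}

Now fix $z\in Y$ and put $P=\Omega^{c(z)}(X)$. Since $z\notin\Omega(P)$, there are $\mu<\theta$ and an open neighborhood $V\subseteq Y$ of $z$ with $V\cap D^\mu(h,\eta,P)\subseteq\{z\}$ for all $\eta>0$. Thus $\beta(h,V\cap P)\le\mu+1$. Shrink $V$ so that $r\le r(z)$ and $c\le c(z)$ on $V$, and put $A=V\cap\{t=t(z)\}$. On $A$ we have $c=c(z)$ and $q=q(z)$. The first equality gives $A\subseteq V\cap P$. The second shows that, on $A$, the map $s$ is usc, is at most $s(z)$, and has the same level sets as $r$. By \eqref{freeze}, Lemma \ref{layer} applies to $s$ on $A$ and gives
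\[
\beta(gh,3\ep,A)\le(\mu+1)\cdot(s(z)+1)<\theta.
\]
Since $z$ was arbitrary, Lemma \ref{layer} now applies to $t$ on $Y$. It gives $\beta(gh,3\ep,Y)\le\theta\cdot\omega^\alpha=\lambda$.
\end{proof}

For the converse we use test functions of the two kinds introduced in \cite[Propositions 4.14--4.17]{LNT}, but obtain both from one construction. Write $\rho_n\nearrow\rho$ if either $\rho_n+1=\rho$ for all $n$, or $\rho$ is a limit ordinal and $\rho_n$ increases strictly to $\rho$. A \emph{system} is a set $S\subseteq X\times\omega_1\times(0,\infty)$ in which each $(y,\rho,w)$ with $\rho>0$ is assigned a sequence of \emph{approximants} $(y_n,\rho_n,w_n)\in S$ such that $y_n\ne y$, $y_n\to y$ and $\rho_n\nearrow\rho$.

\begin{lem}\label{tree}
Let $S$ be a system containing $(x,\lambda,1)$. There is a rooted tree $K$ whose nodes are distinct points $y\in X$, each with a label $(y,r(y),w(y))\in S$, such that the following hold.
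\begin{enumerate}
\item[(a)] The root has label $(x,\lambda,1)$. If $r(y)=0$, then $y$ has no children. Otherwise, the labels of its children form a subsequence of the approximants of its label.
\item[(b)] For each $y\in K$, the set $K_y$ consisting of $y$ and its descendants is compact and relatively open in $K$.
\item[(c)] Suppose that $f:X\to\R$ satisfies $|f(z)-f(y)|\ge1$ whenever $z$ is a child of $y$ and $r(y)$ is a successor ordinal. Then $\beta(f)>\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Build $K$ one generation at a time, attaching to each node $y$ an open ball $B_y$ centered at $y$. Start with any ball about $x$. If $r(y)>0$, pass to a subsequence of the approximants whose points are distinct and lie in $B_y$. Make these points the children of $y$, and give them pairwise disjoint balls inside $B_y\setminus\{y\}$ with radii tending to $0$. Then all nodes are distinct, (a) holds, and $K_y=K\cap B_y$. Every neighborhood of $y$ contains $K_z$ for all but finitely many children $z$ of $y$. So $K_y$ is compact, by induction on $r(y)$.

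For (c), we show by induction on $r(y)$ that $y\in D^{r(y)}(f,1,X)$. This is trivial if $r(y)=0$. If $\rho<r(y)$, the closed set $D^\rho(f,1,X)$ contains all but finitely many children of $y$, and hence contains $y$. This settles the limit case. If $r(y)=\rho+1$, the hypothesis on $f$ then puts $y$ in $D^{\rho+1}(f,1,X)$. Finally, take $y=x$.
\end{proof}

\begin{prop}\label{nec1}
If $\bigcap_{M>0}h_M^\lambda(X)\ne\emptyset$, then $h\notin\mathcal M(\kappa,\kappa)$.
\end{prop}

\begin{proof}
Let $x$ lie in the intersection. Let $S$ consist of $(x,\lambda,1)$ and of all $(y,\rho,M)$ with $\rho<\lambda$, $y\in h_M^\rho(X)$ and $|h(y)|>M$. Given $(y,\rho,M)\in S$ with $\rho>0$, take $\rho_n\nearrow\rho$. Put $M_n=M$ if $\rho<\lambda$, and $M_n=n$ if $\rho=\lambda$. Since $y\in h_{M_n}^{\rho_n+1}(X)$, we can choose approximants $(y_n,\rho_n,M_n)\in S$ with $0<d(y_n,y)<1/n$.

Take $K$ from Lemma \ref{tree}. Let $g=1/h$ at the points of $K$ where $r$ is odd, and let $g=0$ elsewhere on $X$. On $K$, the product $gh$ is the parity of $r$. So $\beta(gh)>\lambda$ by (c).

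For each child $z$ of $x$ we have $|g|<1/w(z)$ on $K_z$, and $w(z)\to\infty$ along these children. So, given $\ep>0$, there is a finite union $L$ of such sets $K_z$ with $|g|<\ep/2$ off $L$. As $L$ is closed, $D(g,\ep,X)\subseteq L$. On $L$, the map $r$ is less than some $\nu<\lambda$. Also $r<r(y)$ on $K_y\setminus\{y\}$, so $r$ is usc with discrete level sets. Lemma \ref{layer} gives $\beta(g,\ep,L)\le\nu$. Hence $\beta(g,\ep,X)\le1+\nu<\lambda$, and $\beta(g)\le\lambda$.
\end{proof}

\begin{prop}\label{nec2}
If $\Omega^{\omega^\alpha}(X)\ne\emptyset$, then $h\notin\mathcal M(\kappa,\kappa)$.
\end{prop}

\begin{proof}
Let $S$ consist of the triples $(y,\theta\cdot\nu+\mu,\eta)$ with $\mu<\theta$ and $y\in D^\mu(h,\eta,\Omega^\nu(X))$. It contains $(x,\lambda,1)$ for any $x\in\Omega^{\omega^\alpha}(X)$. Assign approximants as follows.

\medskip
\noindent\underline{Case 1}. $\mu>0$. Take $\mu_n\nearrow\mu$. Within distance $1/n$ of $y$ there are two points of $D^{\mu_n}(h,\eta,\Omega^\nu(X))$ at which $h$ differs by at least $\eta$. One of them, $y_n$, satisfies $|h(y_n)-h(y)|\ge\eta/2$. Use $(y_n,\theta\cdot\nu+\mu_n,\eta)$.

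\medskip
\noindent\underline{Case 2}. $\mu=0<\nu$. Then $\theta\cdot\nu$ is a limit ordinal. Take $\theta\cdot\nu_n+\mu_n\nearrow\theta\cdot\nu$, where $\mu_n<\theta$ and $\nu_n<\nu$. Since $y\in\Omega(\Omega^{\nu_n}(X))$, there are $\eta_n>0$ and $y_n\in D^{\mu_n}(h,\eta_n,\Omega^{\nu_n}(X))$ with $0<d(y_n,y)<1/n$. Use $(y_n,\theta\cdot\nu_n+\mu_n,\eta_n)$.

\medskip
Take $K$ from Lemma \ref{tree}. Let $g=2/w$ on $K$ and $g=0$ elsewhere. If $r(y)$ is a successor ordinal, Case 1 applies to the label of $y$, and so $|(gh)(z)-(gh)(y)|\ge1$ for each child $z$ of $y$. Thus $\beta(gh)>\lambda$ by (c).

On $K$, write $r=\theta\cdot q+s$ with $s<\theta$. Then $q\le\omega^\alpha$. Passing from a node to a child either preserves both $q$ and $w$, or lowers $q$. So $q$ is usc, and $g$ is constant on $K_y\cap\{q=q(y)\}$ for each $y\in K$. Lemma \ref{layer} gives $\beta(g,K)\le\omega^\alpha+1$. Since $g$ vanishes off the closed set $K$, we obtain $\beta(g)\le1+\omega^\alpha+1<\omega^{\alpha+1}\le\lambda$.
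\end{proof}

Propositions \ref{suff}, \ref{nec1} and \ref{nec2} together give \cite[Theorem 4.18]{LNT}.

\begin{thm}
Let $h:X\to\R$ and $1\le\kappa<\omega_1$, and define $\alpha$ and $\Omega$ as above. Then $h\in\mathcal M(\kappa,\kappa)$ exactly when both $\bigcap_{M>0}h_M^{\omega^\kappa}(X)$ and $\Omega^{\omega^\alpha}(X)$ are empty.
\end{thm}

\begin{thebibliography}{9}

\bibitem{D} J.~Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{EKV} M.~Elekes, V.~Kiss and Z.~Vidny\'anszky, \emph{Ranks on the Baire class $\xi$ functions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8111--8143.

\bibitem{K} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{KL} A.~S.~Kechris and A.~Louveau, \emph{A classification of Baire class 1 functions}, Trans. Amer. Math. Soc. \textbf{318} (1990), 209--236.

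\bibitem{LNT} D.~H.~Leung, H.-W.~Ng and W.-K.~Tang, \emph{On ordinal ranks of Baire class functions}, Fund. Math. \textbf{247} (2019), 109--130. Our references are to the version arXiv:1701.05649v1.

\bibitem{LT} D.~H.~Leung and W.-K.~Tang, \emph{Functions of Baire class one}, Fund. Math. \textbf{179} (2003), 225--247.

\end{thebibliography}
\end{document}
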